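\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}

\begin{document}

\begin{center}
{\Large\bf Pesin's Entropy Formula without Domination\\[3pt]
for Almost Every Bi-Lipschitz Map}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f$ be a bi-Lipschitz homeomorphism of a compact manifold which
preserves an absolutely continuous probability $\mu$, and let $U$ be an
open set on which the density of $\mu$ is constant. We compose $f$ with
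one small random volume-preserving $C^{1+\alpha}$ diffeomorphism, equal
to the identity outside $U$, whose law does not depend on $f$. We show
that, almost surely, Pesin's entropy formula holds on the union of the
orbits that meet $U$. Neither domination nor continuity of $Df$ is
assumed. On the other orbits a cone condition gives the lower bound of
Sun and Tian, whose theorem is contained in the case $U=\emptyset$.
Taking for $U$ the whole manifold, we find that the $C^1$
volume-preserving diffeomorphisms which violate Pesin's formula form a
Haar null set.
\end{abstract}

\section{Introduction}

Ruelle \cite{Ru} bounded the metric entropy of a $C^1$ map by the
integrated sum of its positive Lyapunov exponents. Pesin \cite{Pe} proved
equality for $C^{1+\alpha}$ diffeomorphisms and smooth invariant
measures, and Ma\~n\'e \cite{Ma} found a proof based on the volume of
dynamical balls. Both proofs use the H\"older continuity of the
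derivative.

Sun and Tian \cite{ST} replaced H\"older continuity by domination. If a
$C^1$ diffeomorphism preserves an absolutely continuous measure $\mu$ and
almost every orbit has a dominated splitting $E\oplus F$, they showed that
\begin{equation}\label{eq:ST}
h_\mu(f)\ge\int\sum_{i\le\dim F(x)}\lambda_i(x)\,d\mu .
\end{equation}
With the dichotomy of Bochi and Viana \cite{BV} this gives Pesin's formula
for $C^1$ generic volume-preserving diffeomorphisms, a result due to
Tahzibi \cite{Ta} on surfaces.

Later work in low regularity keeps a hypothesis of one of these two
kinds. Under domination, \eqref{eq:ST} was extended to limits of
empirical measures \cite{CCE,CYZ}, and a $C^1$ Ledrappier--Young theory
was built \cite{GTY,To}. Bai, Lin and Tian \cite{BLT} assume a continuous
invariant splitting with domination on average. Bru\'e, Colombo and
Johansson \cite{BCJ} allow very singular maps, but ask that the derivative
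be H\"older in a quantitative Lusin sense. The generic theorem also stays
within the dominated setting, since a generic volume-preserving
diffeomorphism has either zero exponents or a global dominated splitting
\cite{ACW}.

We prove that for almost every map, in the sense of measure, both kinds
of hypothesis can be dropped, together with the continuity of the
derivative. More precisely, after a random perturbation inside an open
set $U$, domination is needed only along the orbits that miss $U$. The
perturbation is drawn once and the resulting map is then iterated. This
differs from the theory of random transformations \cite{LY}, where an
independent map is drawn at each step.

Like Ma\~n\'e, we estimate the volume of dynamical balls of variable
radius. We do so through a nonlinear version of the integral
$\int|Az|^{-p}dz$, which Falconer \cite{Fa} used for self-affine sets. A
random linear map placed between two orbit segments makes this integral
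nearly submultiplicative. Two difficulties remain. First, an orbit meets
the same perturbation many times. We deal with this by a hierarchy of
perturbations and an estimate on close returns, in the spirit of Kaloshin
and Hunt \cite{KH}. Second, with no modulus of continuity for $Df$,
infinitely many spatial scales must be controlled at once. We reduce them
to finitely many by a jump inequality from harmonic analysis
\cite{Bo,JSW}.

\section{Results}

Let $M$ be a compact Riemannian manifold without boundary, of dimension
$d\ge2$, and let $m$ be a smooth positive volume of total mass one. If a
bi-Lipschitz homeomorphism preserves a probability $\mu\ll m$, the
theorems of Rademacher and Oseledets provide Lyapunov exponents
$\lambda_1(x)\ge\dots\ge\lambda_d(x)$ at $\mu$-a.e.\ point. We write
$$\chi_p(x)=\sum_{i\le p}\lambda_i(x),\qquad
\chi^+(x)=\sum_{\lambda_i(x)>0}\lambda_i(x)=\max_{0\le p\le d}\chi_p(x).$$
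Pesin's formula is the equality $h_\mu=\int\chi^+d\mu$. We need a form of
domination that makes sense for Lipschitz maps.

\begin{Def}\label{def:cone}
A point $x$ satisfies the \emph{cone condition of index $p$} for $f$ if
there are $N\ge1$, $\delta>0$ and splittings $T_{f^{jN}x}M=E_j\oplus F_j$,
$j\ge0$, with $\dim F_j=p$ and angles bounded away from zero, such that
$$|v|,|v'|\le\delta,\quad v-v'\in\mathcal C_j\quad\Longrightarrow\quad
f_j(v)-f_j(v')\in\mathcal C_{j+1}.$$
Here $f_j=\exp^{-1}_{f^{(j+1)N}x}\circ f^N\circ\exp_{f^{jN}x}$ and
$\mathcal C_j=\{v:|v_{E_j}|\le|v_{F_j}|\}$.
\end{Def}

The condition of index $0$ always holds. If $f$ is $C^1$ and the orbit of
$x$ has an $N$-dominated splitting $E\oplus F$ in the sense of \cite{ST},
then the condition of index $\dim F$ holds. Indeed, the angles of a
dominated splitting are bounded below, $Df^N$ halves the aperture of the
cones, and $Df^N$ is uniformly continuous.

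\begin{Thm}\label{thm:main}
Let $U\subset M$ be open and $0<\alpha<1$. There is a compactly supported
Borel probability $\PP=\PP_U$ on $\Diff_m^{1+\alpha}(M)$, carried by maps
that equal the identity outside $U$ and lie in any prescribed
$C^{1+\alpha}$ neighbourhood of the identity, with the following property.

Let $f$ be any bi-Lipschitz homeomorphism of $M$ preserving a probability
$\mu\ll m$ whose density is constant on $U$. Let $\Gamma$ be the set of
points whose $f$-orbit misses $U$. Suppose that $\mu$-a.e.\ $x\in\Gamma$
satisfies the cone condition of index $p(x)$ for $f$, with $p(\cdot)$
measurable. Then for $\PP$-a.e.\ $g$,
\begin{equation}\label{eq:main}
h_\mu(g\circ f)\ \ge\ \int_{M\setminus\Gamma}\chi^+(x)\,d\mu
+\int_\Gamma\chi_{p(x)}(x)\,d\mu,
\end{equation}
where the exponents are those of $g\circ f$. If $\chi_{p(x)}(x)=\chi^+(x)$
a.e.\ on $\Gamma$, and in particular if $\mu(\Gamma)=0$, then $g\circ f$
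satisfies Pesin's formula.
\end{Thm}

{\bf Remark.} For $U=\emptyset$ we have $g=\mathrm{id}$ and no condition
on the density. Then \eqref{eq:main} is the theorem of Sun and Tian,
extended to bi-Lipschitz maps. The main content of
Theorem~\ref{thm:main} is the first integral in \eqref{eq:main}, which is
optimal by Ruelle's inequality. Note that the perturbation does not
regularize $f$: the map $g\circ f$ is $C^1$, or has H\"older derivative,
only if the same is true of $f$.

\bigskip
If $f$ is ergodic for $m$, then $m(\Gamma)=0$ for every nonempty $U$. So
a very localized perturbation is enough.

\begin{Cor}
Let $f$ be an ergodic volume-preserving bi-Lipschitz homeomorphism and let
$U$ be a ball, however small. Then $(g\circ f,m)$ satisfies Pesin's
formula for $\PP_U$-a.e.\ $g$.
\end{Cor}

A Borel subset $\mathcal B$ of a Polish group is \emph{Haar null} if some
Borel probability vanishes on all translates $f_1\mathcal Bf_2$. Its
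complement is then called \emph{prevalent}; see \cite{Ch,HSY} for the
abelian case. The next theorem is the measure-theoretic counterpart of the
generic theorem of \cite{ST}.

\begin{Thm}\label{thm:prev}
For every volume-preserving bi-Lipschitz homeomorphism $f$ of $M$,
$$h_m(g\circ f)=\int\chi^+\,dm\qquad\text{for $\PP_M$-a.e.\ }g.$$
The set of $f\in\Diff^1_m(M)$ for which $(f,m)$ violates Pesin's formula
is Haar null.
\end{Thm}

{\bf Remark.} Our estimate on close returns requires $\alpha<1$. We do not
know whether $\PP$ can be carried by $C^\infty$ diffeomorphisms, or by a
family with finitely many parameters.

\section{Proof of Theorem \ref{thm:main}}

We start with two deterministic lemmas. In both, $f$ is a bi-Lipschitz
homeomorphism preserving a probability $\mu\ll m$. The first is Ruelle's
inequality, whose usual proof applies (see \cite{BCJ} for more singular
maps).

\begin{Lem}\label{lem:ruelle}
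$h_\mu(f)\le\int\chi^+d\mu$.
\end{Lem}

\begin{proof}
Let $\cP_r$ be the Voronoi partition of a maximal $r$-separated set. Then
$nh_\mu(f)=\lim_{r\to0}h_\mu(f^n,\cP_r)$, and
$$h_\mu(f^n,\cP_r)\le H_\mu(f^{-n}\cP_r\mid\cP_r)\le
\int\log\#\{P\in\cP_r:P\cap f^n\cP_r(x)\ne\emptyset\}\,d\mu .$$
For fixed $n$ the cardinality is bounded. Where $f^n$ is differentiable,
its upper limit as $r\to0$ is at most $C\max_p\|\wedge^pD_xf^n\|$, with $C$
independent of $n$. Apply Fatou's lemma, divide by $n$ and let
$n\to\infty$.
\end{proof}

The second lemma uses the slicing of Bowen balls from \cite{Ma,ST}, with
the area formula in place of distortion estimates.

\begin{Lem}\label{lem:cone}
If $\mu$-a.e.\ $x$ satisfies the cone condition of index $p(x)$, then
$h_\mu(f)\ge\int\chi_{p(x)}(x)\,d\mu$.
\end{Lem}

\begin{proof}
Let $x,p,N,\delta$ be as in Definition~\ref{def:cone}, with $p\ge1$. Put
$J_n=\|\wedge^pDf^n\|$ and
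$B^n=\{y:\dist(f^iy,f^ix)\le\delta,\ 0\le i\le n\}$. Let
$P\subset\mathcal C_0$ be a $p$-plane, and intersect $\exp_x^{-1}B^{jN}$
with a translate of $P$. The map $f_{j-1}\circ\dots\circ f_0$ sends this
slice injectively onto the graph of a $1$-Lipschitz map from a uniformly
bounded subset of $F_j$ to $E_j$. By the area formula and Fubini's theorem,
its Jacobian along $P$ has integral over $\exp_x^{-1}B^{jN}$ bounded
independently of $j$. The $p$-vectors of finitely many such planes span
$\wedge^pT_xM$. Hence
\begin{equation}\label{eq:vol}
\sup_n\int_{B^n}J_n\,dm<\infty .
\end{equation}

Let $\cP$ be a finite partition and $\cP^n=\bigvee_{i=0}^nf^{-i}\cP$. Put
$\zeta=d\mu/dm$ and $Z_n(x)=\int_{\cP^n(x)}J_n\,dm$. Summing over the atoms
of $\cP^n$ gives
$$\int\frac{J_n(x)\,\mu(\cP^n(x))}{\zeta(x)\,Z_n(x)}\,d\mu(x)\le1 .$$
By Borel--Cantelli, $\mu(\cP^n(x))\le n^2\zeta(x)Z_n(x)/J_n(x)$ for
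$\mu$-a.e.\ $x$, every $p$ and all large $n$. By \eqref{eq:vol}, the
function $h_{\cP}(x)=\liminf_n-\frac1n\log\mu(\cP^n(x))$ is therefore at
least $\chi_{p(x)}(x)$ once the diameter of $\cP$ is less than
$\delta=\delta(x)$. Also $\int h_{\cP}\,d\mu\le h_\mu(f)$ by Fatou's lemma.
We conclude by monotone convergence along a refining sequence of
partitions with diameters tending to zero.
\end{proof}

{\bf The random perturbation.} Choose finitely many charts
$\psi:B(0,3)\to M$ with constant Jacobian relative to $m$ and with bounded
derivatives, such that the sets $\psi(B(0,1))$ cover $M$. For each $x$
select, in a Borel way, a chart with $x=\psi(u)$, $|u|<1$, and put
$e_x(z)=\psi(u+z)$ for $|z|\le1$. We may assume, for some $\kappa\ge1$,
that each $e_x$ is $\kappa$-bi-Lipschitz and that
$e_x(B(0,r))\supset B(x,r/\kappa)$ for $r\le1$.

For $(A,t)\in SL(d,\R)\times\R^d$ near $(I,0)$ there is a smooth family of
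volume-preserving diffeomorphisms $\Phi_{A,t}$, compactly supported in
$B(0,1)$, with $\Phi_{I,0}=\mathrm{id}$ and $\Phi_{A,t}(z)=Az+t$ on
$B(0,\frac12)$. To get it, write the affine map as the time-one map of a
small divergence-free affine field $X$, and cut off a primitive of the
closed form $\iota_X\mathrm{vol}$ depending linearly on $X$.

Fix $\alpha<\gamma<\beta-1<1$ and put
$$\rho_l=\exp(-\beta^l),\qquad\varepsilon_l=\rho_l^\gamma,\qquad
\eta=1/(10\kappa^2).$$
For each $l\ge l_0$ choose a maximal $\eta\rho_l$-separated subset of $M$.
A \emph{site of level $l$} is a pair $b=(l,c)$, where $c$ lies in this
subset and $B(c,\rho_l)\subset U$. Attach to the sites independent random
parameters: $t_b$ is uniform in $\{|t|\le\varepsilon_l\}$, and $A_b$ is
uniform for Haar measure in
$\mathcal G_l=\{A\in SL(d,\R):\|A-I\|\le\varepsilon_l^2\}$. Put
$$\xi_b(z)=e_c(\rho_lz/\kappa),\qquad
\phi_b=\xi_b\circ\Phi_{A_b,t_b}\circ\xi_b^{-1},$$
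with $\phi_b$ extended by the identity. It is supported in $B(c,\rho_l)$.

The sites of level $l$ split into a bounded number of families with
disjoint balls $B(c,\rho_l)$. Let $g_l$ be the composition of their maps
$\phi_b$, family after family. Its $C^j$ distance to the identity is
$O(\varepsilon_l\rho_l^{1-j})$ for $j=0,1,2$, so its $C^{1+\alpha}$
distance is $O(\rho_l^{\gamma-\alpha})$. If $l_0$ is large, the limit
$$g=\lim_{l\to\infty}g_l\circ\dots\circ g_{l_0}$$
thus exists in $\Diff_m^{1+\alpha}(M)$, uniformly in the parameters, and is
as close to the identity as we wish. We write $\PP$ for the law of the
parameters and also for the law of $g$, and $\EE$ for the expectation. The
parameter space is compact, so the law of $g$ has compact support.

For a site $b=(l,c)$ write $g=g_b^+\circ\phi_b\circ g_b^-$, where $g_b^\pm$
do not involve $(A_b,t_b)$. For large $l_0$ the maps $g$ and $g_b^\pm$ are
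$2$-bi-Lipschitz, and $\dist(g_b^-z,gz)\le\eta\rho_l$ for all $z$. Since
$\xi_b(B(0,\frac12))\supset B(c,5\eta\rho_l)$, we obtain two facts. In
both, the parameters of all other sites are fixed.
\begin{itemize}
\item[(L1)] If $\dist(gz,c)>2\rho_l$ for one value of $(A_b,t_b)$, then
$\phi_b$ fixes $g_b^-z$ for all values. So $gz$ does not depend on
$(A_b,t_b)$.
\item[(L2)] If $\dist(gz,c)\le3\eta\rho_l$ for one value, then
$g_b^-z=\xi_b(w)$ with $|w|<\frac12$, and $gz=g_b^+\xi_b(A_bw+t_b)$ for all
values.
\end{itemize}
When $B(x,2\rho_l)\subset U$, we denote by $b_l(x)$ a site $(l,c)$ with
$\dist(x,c)\le\eta\rho_l$, chosen as a Borel function of $x$.

\medskip
Now let $f,\mu$ be as in Theorem~\ref{thm:main}, with $\mu(U)>0$. The map
$T=g\circ f$ preserves $\mu$ and is $L$-bi-Lipschitz, with $L$ independent
of $g$. We write $x_j=T^jx$ and $y_j=T^jy$. Fix a nonempty open set $V$
with $\overline V\subset U$. Let $\nu=\mu(\,\cdot\mid V)=m(\,\cdot\mid V)$,
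let $S$ be the first return map of $T$ to $V$, and let $\tau_j$ be the
$j$-th return time. For every $g$, the map $S$ preserves $\nu$ and
$\int\tau_j\,d\nu\le j/\mu(V)$.

From now on, constants $C$ may depend on $M$, $\PP$, $f$, $\mu$ and $V$,
and on nothing else. The same holds for the meaning of ``large $k$''.
Unless stated otherwise, probabilities refer to $\PP\times\nu$. Put
$$l(k)=k+\lceil\sqrt k\,\rceil,\qquad r_k=\rho_{l(k)},\qquad
N_k=k^{11}2^k,\qquad\Lambda_k=\exp(2^k/k^2).$$
Since $\beta<2$,
\begin{equation}\label{eq:cheap}
\log(1/r_k)=o(\log\Lambda_k).
\end{equation}

\begin{Lem}\label{lem:return}
For large $k$, the probability that $\dist(x_j,x)\le4r_k$ for some
$0<|j|\le N_k$ is at most $2^{-k}$.
\end{Lem}

\begin{proof}
Let $V_l$ be the closed $4\rho_l$-neighbourhood of $V$, and let
$$\pi(q,l)=\max_{1\le j\le2^q}(\PP\times\mu)
\{x\in V_l,\ \dist(x,x_j)\le4\rho_l\}.$$
Take $l$ so large that $4\rho_l\le\eta\rho_{l-1}$ and $b_{l-1}$ is defined
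on $V_l$. We split the event in this definition into two parts.

Suppose first that $\dist(x,x_i)>3\rho_{l-1}$ for all $0<i<j$. Fix $x$ and
all parameters except those of $b=b_{l-1}(x)$. If this part of the event
occurs for one value of $(A_b,t_b)$, then by (L1) and (L2) we have
$x_j=g_b^+\xi_b(A_bw+t_b)$ for all values, with $w$ fixed. So $x_j$ has
density at most $C(\varepsilon_{l-1}\rho_{l-1})^{-d}$. This part therefore
has probability at most
$$C\big(\rho_l/\rho_{l-1}^{1+\gamma}\big)^d=C\exp(-c_0\beta^l),\qquad
c_0=d(\beta-1-\gamma)/\beta>0 .$$

Otherwise $\dist(x,x_i)\le3\rho_{l-1}$ for some $0<i<j$. Then
$x,x_i\in V_{l-1}$ and $\dist(x_i,x_j)\le4\rho_{l-1}$. One of $i$ and $j-i$
is at most $2^{q-1}$. By the invariance of $\mu$,
$$\pi(q,l)\le C\exp(-c_0\beta^l)+2^q\,\pi(q-1,l-1),$$
where the last term is absent for $q=0$. Hence
$\pi(q,l)\le C(q+1)2^{q^2}\exp(-c_0\beta^{l-q})$ whenever $l-q$ is large.

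Take $q=\lceil\log_2N_k\rceil$ and $l=l(k)$, so that $l-q\ge\sqrt k/2$. By
invariance again, the probability in the statement is at most
$2N_k\pi(q,l)/\mu(V)$, which is less than $2^{-k}$ for large $k$.
\end{proof}

{\bf Expansion at a given scale.} Fix $p\in\{0,\dots,d\}$ and
$0<\delta<1$. For a bi-Lipschitz homeomorphism $G$, a Borel set $B$ and an
integer $a\ge0$, called the \emph{scale}, put
$$\mathcal I(G,B,x,a)=\int_{\frac12<|z|\le1}\mathbf 1_B(y)
\left(\frac{\delta2^{-a}}{\dist(Gx,Gy)}\right)^pdz,
\qquad y=e_x(\delta2^{-a}z).$$
The next lemma shows that, for $B=M$, this quantity changes appreciably
only at a limited number of scales.

We use the following jump inequality (\cite[Theorem 1.1]{JSW}, going back
to \cite{Bo}). For $h\in L^2(\R)$ let $M_ah(t)$ be the mean of $h$ on
$[t,t+\delta2^{-a}]$. Let $\mathcal N_\theta(t)$ be the supremum of the
$n$ for which there are integers $a_1<a_1'\le a_2<\dots\le a_n<a_n'$ with
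$|M_{a_i}h(t)-M_{a_i'}h(t)|>\theta$ for all $i$. Then, with an absolute
constant,
\begin{equation}\label{eq:jump}
\theta^2\int\mathcal N_\theta(t)\,dt\le C\|h\|_2^2 .
\end{equation}

\begin{Lem}\label{lem:jump}
Let $G$ be $H$-bi-Lipschitz and let $a_1\ge0$ be an integer. There are sets
of integers $\cD(x)$, determined by $x$, $H$ and the restriction of $G$ to
$e_x(\overline B(0,\delta2^{-a_1}))$, such that
$\int\#\cD(x)\,dm\le CH^{2d+4}$ and the following holds. If
$J\subset[a_1,\infty)$ is an interval of integers and $\cD(x)$ misses
$J\setminus\{\min J\}$, then
$$\mathcal I(G,M,x,a)\le C\,\mathcal I(G,M,x,a')\qquad
\text{for all }a,a'\in J .$$
\end{Lem}

\begin{proof}
Embed $M$ smoothly in a Euclidean space and put
$$G_a(z)=\delta^{-1}2^a\big(G(e_x(\delta2^{-a}z))-G(x)\big).$$
On the annulus $\frac12<|z|\le1$ these maps are $CH$-Lipschitz and satisfy
$|G_a|\ge8\theta$, where $\theta=1/(CH)$. Choose a net $Z$ in the annulus,
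with $\#Z\le CH^{2d}$, such that each $G_a$ varies by at most $\theta$
between any point and the nearest point of $Z$. Given $a_i$, let $a_{i+1}$
be the least $a>a_i$, if there is one, with $|G_a(z)-G_{a_i}(z)|>\theta$
for some $z\in Z$. Put $\cD(x)=\{a_2,a_3,\dots\}$.

For $a,a'\in J$ as in the statement we have $|G_a-G_{a'}|\le4\theta$, hence
$|G_{a'}|\le2|G_a|$, on the annulus. This gives the comparison of the
integrals.

If $x=\psi(u)$, then $G_a(z)$ is the mean of
$\partial_z(G\circ\psi)(u+tz)$ over $0\le t\le\delta2^{-a}$. Apply
\eqref{eq:jump} to the coordinates of
$\mathbf 1_{B(0,2)}\partial_z(G\circ\psi)$ on each line parallel to $z$,
and integrate over the lines. The number of steps $i$ caused by a given
$z\in Z$ then has integral at most $CH^2/\theta^2\le CH^4$. Now sum over
$Z$.
\end{proof}

{\bf Blocks.} For $x\in V$ put $n_k(x)=\tau_{2^k}(x)$. The \emph{block of
level $k$ at $x$} is the orbit segment $(x_j)_{0\le j<n_k(x)}$. It is
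\emph{long} if $n_k(x)>k^22^k$, which has probability at most $C/k^2$. Its
\emph{junction} is the point $x'=x_n$, where $n=n_{k-1}(x)$. Its two halves
are the blocks of level $k-1$ at $x$ and at $x'$.

Fix a large $k_0$. We define dynamical balls by induction. Let
$B_{k_0}(x)=e_x(\overline B(0,\delta))$. For $k>k_0$, let $B_k(x)$ be the
set of $y\in B_{k-1}(x)$ such that
\begin{itemize}
\item[(B1)] $y_n\in B_{k-1}(x')$ and $\dist(y_n,x')\le\eta r_k$;
\item[(B2)] if $\dist(x_j,x')>4r_k$ for all $j\in[0,n_k(x))\setminus\{n\}$,
then $\dist(y_j,x')>3r_k$ for all these $j$.
\end{itemize}
Whether $y\in B_k(x)$ depends only on the sequences $(x_j)_{0\le j\le
n_k(x)}$ and $(y_j)_{0\le j<n_k(x)}$. Put
$$W_k(x,a)=\mathcal I\big(T^{n_k(x)-1},B_k(x),x,a\big),\qquad
W^*_{k-1}(x,a)=\max_{a'\ge0,\ |a'-a|\le k^32^k}W_{k-1}(x,a').$$
We always have $W_k(x,a)\le e^{Cn_k(x)}$. A block of level $k>k_0$ is
\emph{bad at scale $a$} if it is not long and
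\begin{equation}\label{eq:bad}
W_k(x,a)>\Lambda_k^2\,W_{k-1}(x,a)\,W^*_{k-1}(x',a).
\end{equation}

Our aim is to show that consecutive blocks are rarely bad at nearby
scales. Let $K=K_k$ be the power of two in $[k^8,2k^8)$. The
\emph{$k$-window at $x$} consists of the $K$ blocks of level $k$ at the
points $x^i=S^{(i-1)2^k}x$, $1\le i\le K$. Let $x_{s_1},\dots,x_{s_K}$ be
their junctions, and put $b_i=b_{l(k)}(x_{s_i})$, $A_i=A_{b_i}$,
$t_i=t_{b_i}$. The window is \emph{separated} if $\tau_{K2^k}(x)\le N_k$ and
$\dist(x_j,x_{s_i})>4r_k$ for all $i$ and all
$j\in[0,N_k]\setminus\{s_i\}$.

\begin{Lem}\label{lem:cond}
For large $k$ there are a $\sigma$-algebra $\cF$ and an event
$\mathcal E\in\cF$ of probability at least $1-Ck^{-3}$ on which the
following hold.
\begin{itemize}
\item[(i)] The $k$-window at $x$ is separated.
\item[(ii)] The points $x_0,\dots,x_{N_k}$, the sites $b_i$ and the
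parameters of all other sites are $\cF$-measurable. So are the vectors
$w_i=\xi_{b_i}^{-1}g_{b_i}^-f(x_{s_i-1})$ and $u_i=A_iw_i+t_i$.
\item[(iii)] Given $\cF$, the matrices $A_1,\dots,A_K$ are independent and
uniform in $\mathcal G_{l(k)}$.
\end{itemize}
\end{Lem}

\begin{proof}
Write $\varepsilon=\varepsilon_{l(k)}$. Since $S$ preserves $\nu$ for every
$g$, each junction $x_{s_i}$ has law $\nu$ and is independent of the
parameters. By Markov's inequality and Lemma~\ref{lem:return}, the window
is separated except with probability $Ck^{-3}+K2^{-k}$. For the same
reason,
\begin{equation}\label{eq:edge}
(\PP\times\nu)\{|t_i|>\varepsilon-2\varepsilon^2\text{ for some }i\}
\le2dK\varepsilon .
\end{equation}

Fix $x$, times $s_1<\dots<s_K$, distinct sites $b_1,\dots,b_K$, and the
parameters of all other sites. Let $\mathcal E'$ be the event that the
window is separated and has these junction times and sites. This is a
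condition on the sequence $(x_j)_{0\le j\le N_k}$. Define a second sequence
$(\tilde x_j)$ in the same way as the orbit, but with $\phi_{b_i}$ replaced
by the identity in every step except the one that produces
$\tilde x_{s_i}$. By (L1), if either sequence satisfies the condition, then
the two coincide. So we may describe $\mathcal E'$ by means of
$(\tilde x_j)$.

In this sequence $\phi_{b_i}$ is applied once, to a point that depends only
on the parameters of $b_1,\dots,b_{i-1}$. If that point is $\xi_{b_i}(w)$
with $|w|<\frac12$, put $w_i=w$. Otherwise put $w_i=0$; by (L2) this case
does not occur on $\mathcal E'$. The substitution
$(A_i,t_i)_i\mapsto(A_i,u_i)_i$, where $u_i=A_iw_i+t_i$, is triangular. It
preserves the product of Haar and Lebesgue measures.

As long as the first case occurs, the output of $\phi_{b_i}$ is
$\xi_{b_i}(u_i)$. By induction on $i$, the vector $u=(u_i)$ therefore
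determines whether $\mathcal E'$ holds, and on $\mathcal E'$ it determines
the orbit segment and all the $w_i$. On $\mathcal E'$ the law of
$(A_i,u_i)_i$ has constant density on the set where
$A_i\in\mathcal G_{l(k)}$ and $|u_i-A_iw_i|\le\varepsilon$ for all $i$. If
\begin{equation}\label{eq:int}
|u_i-w_i|\le\varepsilon-\varepsilon^2\qquad\text{for all }i,
\end{equation}
the second constraint follows from the first. In that case, given $u$, the
$A_i$ are independent and uniform.

Let $\mathcal E$ be the event that the window is separated and
\eqref{eq:int} holds. Let $\cF$ be generated by $\mathcal E$ and, on
$\mathcal E$, by $x$, $(s_i,b_i,u_i)_i$ and the parameters of the other
sites. If \eqref{eq:int} fails for a separated window, the event in
\eqref{eq:edge} occurs. This gives the bound on the probability.
\end{proof}

On $\mathcal E$, for each block of the window that is not long, put
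$X_i(a)=W_k(x^i,a)$. Let $\overline X_i(a)$ be its average over $A_i$, with
$\cF$ and the other matrices held fixed.

\begin{Lem}\label{lem:avg}
For large $k>k_0$, on $\mathcal E$, if the $i$-th block is bad at scale $a$,
then $X_i(a)>\Lambda_k\overline X_i(a)$.
\end{Lem}

\begin{proof}
Drop the index $i$, and write $x$, $x'=x_n$ for the initial point and the
junction of the block. Put $n'=n_{k-1}(x')$ and
$\varepsilon=\varepsilon_{l(k)}$. As $A$ varies, only the parameters of the
site $b$ change, and the block stays fixed. Let
\begin{align*}
Y&=\{y\in B_{k-1}(x):\dist(y_j,x')>3r_k\text{ for }0<j<n\},\\
Y'&=\{y\in B_{k-1}(x'):\dist(y_j,x')>3r_k\text{ for }0<j<n'\}.
\end{align*}
By (L1), these sets and the maps $T^{n-1}|_Y$ and $T^{n'-1}|_{Y'}$ do not
depend on $A$. The window is separated, so $y\in B_k(x)$ implies $y\in Y$
and $y_n\in Y'$.

Fix $y=e_x(\delta2^{-a}z)$, with $\frac12<|z|\le1$, which belongs to
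$B_k(x)$ for some value of $A$. Put $\Delta=\dist(x_{n-1},y_{n-1})$. By (B1)
and (L2), for all $A$,
$$y_n=g_b^+\xi_b(u+Av),$$
where $v$ does not depend on $A$ and $|v|$ is comparable to $\Delta/r_k$.
For unit vectors $v$, the maps $A\mapsto Av$ from $SL(d,\R)$ to $\R^d$ are
submersions, uniformly near the identity. The Haar measure of
$\mathcal G_{l(k)}$ is at least $\varepsilon^{2d^2}/C$. So $Av$ has density
at most $C\varepsilon^{-2d^2}|v|^{-d}$, and $y_n$ has density at most
$C\varepsilon^{-2d^2}\Delta^{-d}$ with respect to $m$.

Moreover $\Delta/L\le\dist(y_n,x')\le L\Delta$. The part of $Y'$ at such
distances from $x'$ is covered by boundedly many annuli, of scales $a'\ge0$
with $\delta2^{-a'}$ comparable to $\Delta$. These scales satisfy
$|a'-a|\le Cn\le k^32^k$. Hence the average over $A$ of
$$\mathbf 1_{B_k(x)}(y)\,\dist(x_{n+n'-1},y_{n+n'-1})^{-p}$$
is at most
$C\varepsilon^{-2d^2}\Delta^{-d}\cdot\Delta^{d-p}\,W^*_{k-1}(x',a)$.
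Multiplying by $(\delta2^{-a})^p$ and integrating in $z$, we obtain
$$\overline X(a)\le C\varepsilon^{-2d^2}\,W_{k-1}(x,a)\,W^*_{k-1}(x',a).$$
The right side may be evaluated at any value of $A$, because
$Y\subset B_{k-1}(x)$ and $Y'\subset B_{k-1}(x')$ for every value. By
\eqref{eq:cheap}, $C\varepsilon^{-2d^2}\le\Lambda_k$. Now compare with
\eqref{eq:bad}.
\end{proof}

Call a $k$-window \emph{regular} if
\begin{itemize}
\item[(R1)] none of its blocks is bad at a scale $a\le4^k$;
\item[(R2)] for every set of $4^k$ consecutive scales, fewer than $K/k^2$
of its blocks are bad at some scale of that set.
\end{itemize}

\begin{Lem}\label{lem:reg}
For large $k>k_0$, the $k$-window at $x$ is regular with probability at
least $1-k^{-2}$.
\end{Lem}

\begin{proof}
We work on $\mathcal E$, conditionally on $\cF$, and consider only blocks
that are not long. Write $\Lambda=\Lambda_k$. By Lemma~\ref{lem:avg} and
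Markov's inequality, (R1) fails with probability at most
$K(4^k+1)/\Lambda$.

Let $y\in e_{x^i}(\overline B(0,\delta2^{-4^k}))$. During the $i$-th block,
the orbits of $y$ and $x^i$ stay within distance
$$\kappa\delta2^{-4^k}L^{k^22^k}\le\eta\delta r_k .$$
So $y\in B_k(x^i)$. By separation and (L1), this piece of the orbit of $y$
does not depend on $A_j$ for $j\ne i$. Apply Lemma~\ref{lem:jump} at $x^i$,
with $G=T^{n_k(x^i)-1}$, $H=L^{k^22^k}$ and $a_1=4^k$, and call the resulting
set $\cD_i$. For $a\ge4^k$ we have $X_i(a)=\mathcal I(G,M,x^i,a)$. Given
$\cF$, both $\cD_i$ and $(X_i(a))_{a\ge4^k}$ are functions of $A_i$ alone.

Define a measure $\sigma$ on the integers by
$\sigma(\{a\})=\sum_i\mathrm{Prob}(a\in\cD_i\mid\cF)$, and let $|\sigma|$ be
its mass. For every $g$ the point $x^i$ has law $\nu\le Cm$, and $G$ is one
of at most $k^22^k$ iterates of $T$. By Lemma~\ref{lem:jump}, the integral
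of $|\sigma|$ over $\mathcal E$ is at most $\exp(Ck^22^k)$. After discarding
an event in $\cF$ of probability at most $2^{-k}$, we may assume that
$|\sigma|\le\exp(k^32^k)$.

Going from left to right, cut the integers of $[4^k,\infty)$ into at most
$1+\Lambda|\sigma|$ intervals $J$ with
$\sigma(J\setminus\{\min J\})\le1/\Lambda$. The last one is infinite.
Consider the events
$$\mathcal E_{i,J}=\{X_i(a)>\Lambda\overline X_i(a)\text{ for some }a\in J\}.$$
Each depends only on $A_i$. Since $\overline X_i$ is bounded away from zero
on $J$, we can choose $a^*\in J$ with
$\overline X_i(a^*)\le2\inf_J\overline X_i$. On $\mathcal E_{i,J}$, either
$\cD_i$ meets $J\setminus\{\min J\}$, or Lemma~\ref{lem:jump} gives
$X_i(a^*)>\Lambda\overline X_i(a^*)/C$. Thus $\mathcal E_{i,J}$ has
conditional probability at most $C/\Lambda$.

Suppose that (R1) holds and (R2) fails. By Lemma~\ref{lem:avg} there is a
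run of at most $4^k$ consecutive intervals $J$ such that, for at least
$K/k^2\ge k^6$ indices $i$, the event $\mathcal E_{i,J}$ occurs for some $J$
in the run. The $A_i$ are independent, so this has conditional probability
at most
$$(1+\Lambda|\sigma|)\left(\frac{CK4^k}{\Lambda}\right)^{k^6}
\le\exp\big(2k^32^k-\tfrac12k^42^k\big).$$
The sum of all the exceptional probabilities, including that of the
complement of $\mathcal E$, is less than $k^{-2}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a $T$-invariant set $X$ put $h(X)=\mu(X)\,h_{\mu(\cdot\mid X)}(T)$, with
$h(X)=0$ if $\mu(X)=0$. This is additive on disjoint invariant sets.
Outside $U$ we have $g=\mathrm{id}$ and $Dg=I$. So $\Gamma$ is also the set
of points whose $T$-orbit misses $U$, and on $\Gamma$ the maps $T$ and $f$
coincide and have the same exponents. Lemma~\ref{lem:cone} gives
$h(\Gamma)\ge\int_\Gamma\chi_{p(x)}\,d\mu$. This finishes the proof if
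$\mu(U)=0$. Otherwise let $V$ be as above, and let
$\widehat V=\bigcup_jT^jV$.

\medskip\noindent
{\bf Claim.} $\displaystyle\EE\,h(\widehat V)\ge
\EE\int_{\widehat V}\chi^+d\mu$.
\medskip

Assume the claim and let $V$ increase to $U$. We get
$\EE\,h(M\setminus\Gamma)\ge\EE\int_{M\setminus\Gamma}\chi^+d\mu$. By
Lemma~\ref{lem:ruelle}, $h(M\setminus\Gamma)\le
\int_{M\setminus\Gamma}\chi^+d\mu$ for every $g$. So equality holds almost
surely, and \eqref{eq:main} follows. The last assertion of the theorem
follows from \eqref{eq:main} and Lemma~\ref{lem:ruelle}. We prove the claim
in three steps.

\medskip
\emph{Step 1: the volume of $B_q(x)$.} Let $q>k_0$ and $0\le a\le q^32^q$.
Assign the scale $a$ to the block of level $q$ at $x$, and descend as
follows. Consider a block of level greater than $k_0$ that has received a
scale. If it is long, or bad at that scale, declare it \emph{lost} and stop
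there. Otherwise \eqref{eq:bad} fails. Then give the same scale to its
first half, and give its second half a scale that attains the maximum in
$W^*$.

Let $\mathcal L$ be the set of $j\in[0,2^q)$ such that the return $S^jx$
lies in a lost block. Put $\varphi_p(x)=\log\sup_aW_{k_0}(x,a)$, so that
$|\varphi_p|\le Cn_{k_0}$. Using the trivial bound for $W_k$ on lost blocks
and $\sum_{k>k_0}2^{q-k}\log\Lambda_k^2\le2^{q+1}/k_0$, we obtain
\begin{equation}\label{eq:desc}
\log W_q(x,a)\le\sum_{j<2^{q-k_0}}\varphi_p(S^{j2^{k_0}}x)
+C\sum_{j\in\mathcal L}\tau_1(S^jx)+\frac{2^{q+1}}{k_0}.
\end{equation}

We now bound $\#\mathcal L$ independently of $a$. Fix $k\in(k_0,q]$ and let
$k'=k+\log_2K_k$. If $k'\le q$, the block of level $q$ is a union of
$k$-windows, each of which is a block of level $k'$. In one window, the
scales assigned at level $k$ differ from the scale of the window by at most
$\sum_{j\le k'}j^32^j<4^k/3$. So (R2) applies to them if the window is
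regular. If $k'>q$, we use only the $k$-window at $x$. All assigned scales
are then at most $3q^32^q\le4^k$, and (R1) applies if this window is
regular. Consequently $\#\mathcal L$ is at most
\begin{multline*}
\Theta_p(x)=\sum_{k=k_0+1}^q\Big(\frac{2^q}{k^2}
+2^k\,\#\{\text{long blocks of level }k\}\\
+2^{\min(k',q)}\,\#\{\text{irregular $k$-windows}\}\Big).
\end{multline*}
Put $\Theta=\sum_{p=0}^d\Theta_p$. By Lemma~\ref{lem:reg} and the invariance
of $\nu$,
\begin{equation}\label{eq:theta}
\EE\int\Theta\,d\nu\le C2^q/k_0 .
\end{equation}

Let $R\ge1$ and $\tau^R=\tau_1\mathbf 1_{\{\tau_1>R\}}$. With a large enough
constant $C$, the right side of \eqref{eq:desc} is at most
$$\Psi_p(x)=\sum_{j<2^{q-k_0}}\varphi_p(S^{j2^{k_0}}x)
+CR\,\Theta(x)+C\sum_{j<2^q}\tau^R(S^jx)+\frac{2^{q+1}}{k_0}.$$
We may also assume that $\Psi_p\ge0$ when the block of level $q$ is long,
since $\Theta\ge2^q$ in that case. Thus $\Psi_p\ge-Cq^22^q$ always.

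The part of $B_q(x)$ in the annulus of scale $a$ has volume at most
$CW_q(x,a)$. The scales $a>q^32^q$ together have volume at most
$C2^{-q^32^q}$. Therefore, for every $p$,
\begin{equation}\label{eq:ball}
\nu(B_q(x))\le Cq^32^q\,e^{\Psi_p(x)} .
\end{equation}

\medskip
\emph{Step 2: comparison with entropy.} Let $\cQ_{k_0}$ be the join of a
fixed finite partition of $V$ of diameter less than $\delta/\kappa$ and the
partition by the values of $n_{k_0}$. Its entropy is bounded uniformly in
$g$, because $\int n_{k_0}d\nu$ is. For $k>k_0$, take a partition of $M$
into at most $Cr_k^{-d}$ cells of diameter at most $\eta r_k$. Let
$\mathcal R_k$ record which cell contains the junction of the block of level
$k$ at $x$, and whether the premise of (B2) holds. Put
$$\cQ_k=\cQ_{k-1}\vee S^{-2^{k-1}}\cQ_{k-1}\vee\mathcal R_k .$$
By induction, $n_k$ is constant on the atoms of $\cQ_k$, and
$\cQ_k(x)\subset B_k(x)$. To check (B2), note that if its premise holds for
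$x$, then it holds for $y\in\cQ_k(x)$, and $\dist(y_n,x')\le\eta r_k$. By
\eqref{eq:cheap}, $\#\mathcal R_k\le\Lambda_k$. Hence
\begin{equation}\label{eq:ent}
-\int\log\nu(B_q(x))\,d\nu\le H_\nu(\cQ_q)\le
H_\nu\Big(\bigvee_{j<2^q}S^{-j}\cQ_{k_0}\Big)+\frac{2^q}{k_0}.
\end{equation}

Let $p^+(x)$ be the number of positive exponents of $T$ at $x$. It is an
invariant function. Put $\varphi(x)=\varphi_{p^+(x)}(x)$, and use
\eqref{eq:ball} with $p=p^+(x)$ in \eqref{eq:ent}. Take expectations, apply
\eqref{eq:theta}, divide by $2^q$ and let $q\to\infty$. This gives
\begin{equation}\label{eq:low}
\EE\,h_\nu(S)\ge-2^{-k_0}\,\EE\int\varphi\,d\nu-\frac{CR}{k_0}
-C\,\EE\int\tau^R\,d\nu .
\end{equation}
The constants do not depend on $\delta$, $k_0$ or $R$.

\medskip
\emph{Step 3: the limit $\delta\to0$.} For an invertible linear map $A$, the
set $\{|z|\le1:|Az|\le t\}$ has volume at most $Ct^p/\|\wedge^pA\|$. Summing
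over dyadic $t$ gives the estimate, of the type used in \cite{Fa},
$$\int_{\frac12<|z|\le1}|Az|^{-p}\,dz\le
C\,\frac{1+\log(\|A\|\,\|A^{-1}\|)}{\|\wedge^pA\|}.$$
All iterates of $T$ are differentiable at $\nu$-a.e.\ $x$. At such a point,
$$\limsup_{\delta\to0}\varphi(x)\le\log(Cn_{k_0}(x))
-\log\|\wedge^{p^+(x)}D_xT^{n_{k_0}(x)}\| .$$
The sequence $\log\|\wedge^{p^+(x)}D_xT^{\tau_j(x)}\|$ is subadditive over
$S$. By Kingman's theorem and Kac's formula,
$$2^{-k_0}\int\log\|\wedge^{p^+(x)}D_xT^{n_{k_0}(x)}\|\,d\nu
\ \ge\ \int\tau_1\chi^+\,d\nu=\frac1{\mu(V)}\int_{\widehat V}\chi^+d\mu .$$
Also $\int\log(Cn_{k_0})\,d\nu\le Ck_0$, by Jensen's inequality.

In \eqref{eq:low} let $\delta\to0$, using Fatou's lemma and
$|\varphi|\le Cn_{k_0}$. Then let $k_0\to\infty$, and finally $R\to\infty$.
We obtain
$$\mu(V)\,\EE\,h_\nu(S)\ge\EE\int_{\widehat V}\chi^+d\mu .$$
Abramov's formula \cite{Ab} states that $\mu(V)h_\nu(S)=h(\widehat V)$. This
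proves the claim and the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:prev}}

Take $U=M$ and $\mu=m$ in Theorem~\ref{thm:main}. Then $\Gamma=\emptyset$,
which gives the first assertion.

Let $\mathcal B\subset\Diff_m^1(M)$ be the set of maps that violate Pesin's
formula. For a finite partition $\cP$ and $n\ge1$, the functions
$$f\mapsto H_m\Big(\bigvee_{j<n}f^{-j}\cP\Big),\qquad
f\mapsto\int\log\max_p\|\wedge^pDf^n\|\,dm$$
are continuous on $\Diff_m^1(M)$. The two sides of Pesin's formula are
obtained from them by countable limits, so $\mathcal B$ is Borel. Both sides
are invariant under conjugation in $\Diff_m^1(M)$, and hence so is
$\mathcal B$.

For $f_1,f_2\in\Diff_m^1(M)$ it follows that $g\in f_1\mathcal Bf_2$ if and
only if $g\circ f_2^{-1}\circ f_1^{-1}\in\mathcal B$. The first assertion,
applied to $f=f_2^{-1}\circ f_1^{-1}$, gives $\PP_M(f_1\mathcal Bf_2)=0$.
Since $\PP_M$ does not depend on $f_1$ and $f_2$, the set $\mathcal B$ is
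Haar null. \hfill$\Box$

\begin{thebibliography}{99}
\itemsep -1pt

\bibitem{Ab} L. M. Abramov, {\it The entropy of a derived automorphism},
Dokl. Akad. Nauk SSSR, 128, 1959, 647--650.

\bibitem{ACW} A. Avila, S. Crovisier, A. Wilkinson, {\it Diffeomorphisms
with positive metric entropy}, Publ. Math. IH\'ES, 124, 2016, 319--347.

\bibitem{BLT} X. Bai, W. Lin, X. Tian, {\it Pesin's entropy formula on
attractors with continuous invariant splittings}, arXiv:2610.32820.

\bibitem{BV} J. Bochi, M. Viana, {\it The Lyapunov exponents of generic
volume-preserving and symplectic maps}, Ann. of Math., 161, 2005,
1423--1485.

\bibitem{Bo} J. Bourgain, {\it Pointwise ergodic theorems for arithmetic
sets}, Publ. Math. IH\'ES, 69, 1989, 5--45.

\bibitem{BCJ} E. Bru\'e, M. Colombo, C. J. P. Johansson, {\it Pesin's
entropy formula for non-smooth maps and flows}, arXiv:2612.11268.

\bibitem{CCE} E. Catsigeras, M. Cerminara, H. Enrich, {\it The Pesin entropy
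formula for $C^1$ diffeomorphisms with dominated splitting}, Ergod. Th. and
Dynam. Sys., 35, 2015, 737--761.

\bibitem{Ch} J. P. R. Christensen, {\it On sets of Haar measure zero in
abelian Polish groups}, Israel J. Math., 13, 1972, 255--260.

\bibitem{CYZ} S. Crovisier, D. Yang, J. Zhang, {\it Empirical measures of
partially hyperbolic attractors}, Comm. Math. Phys., 375, 2020, 725--764.

\bibitem{Fa} K. J. Falconer, {\it The Hausdorff dimension of self-affine
fractals}, Math. Proc. Cambridge Philos. Soc., 103, 1988, 339--350.

\bibitem{GTY} S. Gan, Y. Tong, J. Yang, {\it Ledrappier--Young entropy
formula for $C^1$ diffeomorphisms with dominated splitting, Part 1},
arXiv:2509.16981.

\bibitem{HSY} B. Hunt, T. Sauer, J. Yorke, {\it Prevalence: a
translation-invariant ``almost every'' on infinite-dimensional spaces},
Bull. Amer. Math. Soc., 27, 1992, 217--238.

\bibitem{JSW} R. L. Jones, A. Seeger, J. Wright, {\it Strong variational and
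jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc., 360, 2008,
6711--6742.

\bibitem{KH} V. Kaloshin, B. Hunt, {\it Stretched exponential estimates on
growth of the number of periodic points for prevalent diffeomorphisms I},
Ann. of Math., 165, 2007, 89--170.

\bibitem{LY} F. Ledrappier, L.-S. Young, {\it Entropy formula for random
transformations}, Probab. Theory Related Fields, 80, 1988, 217--240.

\bibitem{Ma} R. Ma\~n\'e, {\it A proof of Pesin's formula}, Ergod. Th. and
Dynam. Sys., 1, 1981, 95--102.

\bibitem{Pe} Y. Pesin, {\it Characteristic Lyapunov exponents and smooth
ergodic theory}, Russian Math. Surveys, 32, 1977, 55--114.

\bibitem{Ru} D. Ruelle, {\it An inequality for the entropy of differentiable
maps}, Bol. Soc. Bras. Mat., 9, 1978, 83--87.

\bibitem{ST} W. Sun, X. Tian, {\it Dominated splitting and Pesin's entropy
formula}, Discrete Contin. Dyn. Syst., 32, 2012, 1421--1434;
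arXiv:1004.3441.

\bibitem{Ta} A. Tahzibi, {\it $C^1$-generic Pesin's entropy formula}, C. R.
Acad. Sci. Paris, Ser. I, 335, 2002, 1057--1062.

\bibitem{To} Y. Tong, {\it Ledrappier--Young entropy formula for $C^1$
diffeomorphisms with dominated splitting, Parts 2 and 3}, arXiv:2606.13384
and arXiv:2610.31086.

\end{thebibliography}
\end{document}
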